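\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wtH}{\mathrm{wt}_H}
\newcommand{\wtl}{\mathrm{wt}_\lambda}
\newcommand{\dH}{d_H}
\newcommand{\dl}{d_\lambda}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Quantum codes of optimal redundancy in the subfield metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

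\begin{document}
\begin{abstract}
The $\lambda$-subfield metric gives weight $1$ to a phase-shift error and weight $\lambda$ to any other error on a qudit. Galindo, Hernando, Ruano and San-Jos\'e proved a lower bound for the minimum distance in this metric. They used it to obtain quantum codes with the dimension of a BCH code whose distance reaches the designed distance $\delta$ once $\lambda$ exceeds a threshold depending on $\delta$. We sharpen their bound and, for the same lengths and dimensions, we replace the threshold by an absolute constant, which is $3$ for length $q^{2s}-1$ and $\delta<q^s$. We also prove that, for fixed distance $d$ and $\lambda\ge2$, stabilizer codes have the same optimal redundancy coefficient as classical linear codes in the Hamming metric. For qubits the optimal redundancy is $\lfloor (d-1)/2\rfloor\log_2n+O(1)$, which no CSS code, pure or not, attains when $d>2\lambda$. For every $\lambda\ge1$, including the Hamming metric, we achieve $\lceil 2(d-2)/3\rceil\log_2n+O(1)$. This rests on quaternary linear codes that improve the BCH coefficient $\lceil 3(d-2)/4\rceil$. Finally, the case $d=4$ shows that the formula for $\lambda\ge2$ fails for $\lambda<3/2$.
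\end{abstract}
\maketitle

\section{Introduction}

Quantum information has to be protected against noise, and the stabilizer formalism turns this task into a problem about classical codes that contain their duals~\cite{CRSS,KKKS}. In many devices phase-shift errors are much more frequent than qudit-flips~\cite{IM}. The usual response is a CSS code with two different distances. Grassl, Horlemann and Weger~\cite{GHW} proposed a single figure of merit instead, the $\lambda$-subfield distance $\dl$, in which a phase-shift error counts $1$ and any other error counts $\lambda$. Further bounds for classical codes in this metric appear in~\cite{KPSW}.

Our starting point is the paper of Galindo, Hernando, Ruano and San-Jos\'e~\cite{GHRS}. For a linear code $C\subseteq\F_{q^m}^n$ and $\lambda\ge1$, they prove in \cite[Theorem~3.7]{GHRS} that
\begin{equation}\label{eq:old}
\dl(C)\ge\min\{(\lambda-1)\dH(\cD)+\dH(C),\ \dH(C_q)\},
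\end{equation}
where $C_q=C\cap\F_q^n$ and $\cD=\{c-c^q:c\in C\}$. They apply it to cyclic codes of length $n=q^{2s}-1$. Let $k_\delta$ be the dimension of the narrow-sense $q$-ary BCH code of designed distance $\delta$, and set $\gamma=n/(q^\tau+1)$, where $\tau$ is the odd part of $s$. For $\delta\le\gamma$, \cite[Theorem~6.8 and Proposition~6.10]{GHRS} give an $[[n,k_\delta]]_q$ code with
\begin{equation}\label{eq:oldcyclic}
\dl\ge\min\{\lambda+g,\delta\},
\end{equation}
$g$ being the largest gap of the defining set. In all the cases of \cite[Table~2]{GHRS} one has $g<\delta/2$, so~\eqref{eq:oldcyclic} reaches $\delta$ only when $\lambda>\delta/2$. The realistic channels discussed there have $1.3\le\lambda\le4.2$. The authors find short codes that beat all pure CSS codes, and they point out that their bounds show no such advantage for long codes at realistic biases.

In this paper we treat long codes with $\lambda$ fixed. Our contributions are the following.

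Theorem~\ref{thm:bound} refines~\eqref{eq:old} by means of a fourth distance, that of a $q$-ary image of $C$. The proof is elementary and the new bound is never weaker. On the linear codes of Example~\ref{ex:mds} it is exact, and for $\lambda=2$ it is almost twice~\eqref{eq:old}.

Theorem~\ref{thm:cyclic} improves~\eqref{eq:oldcyclic} without changing the length or the dimension. There is an absolute constant $\lambda_*$ such that, for all $q$, $s$ and $\delta\le n/(q+1)$, some $[[n,k_\delta]]_q$ stabilizer code satisfies
\[
\dl\ge\min\{1,\lambda/\lambda_*\}\,\delta .
\]
This range contains the range $\delta\le\gamma$. For $\delta\le q^s-1$, which is the whole range of~\cite{GHRS} when $s$ is odd, the codes are explicit and $\lambda_*$ can be replaced by $3$. For instance, we obtain a $[[1023,873]]_2$ code with $d_3\ge31$, where~\eqref{eq:oldcyclic} gives $18$. These codes are linear over $\F_q$, and we do not require linearity over $\F_{q^2}$.

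We then ask for the least possible redundancy $n-k$. Theorem~\ref{thm:transfer} shows that, for $\lambda\ge2$, the answer is essentially that of the classical problem over $\F_q$ in the Hamming metric, and that $2$ is the smallest value of $\lambda$ for which this holds over all alphabets. For qubits and fixed distance $d$, the optimum is
\begin{equation}\label{eq:opt}
n-k=\left\lfloor\frac{d-1}{2}\right\rfloor\log_2n+O(1)\qquad(\lambda\ge2).
\end{equation}
Every CSS code, pure or not, needs about $1+1/\lambda$ times as much (Corollary~\ref{cor:optimal}).

For weak bias we need better codes in the Hamming metric. Theorem~\ref{thm:quaternary} provides quaternary linear codes of distance $d$ and redundancy $\lceil2(d-2)/3\rceil\log_4n+O(1)$. To our knowledge, the best previous coefficient for $d\ge7$, even among nonlinear codes, was the BCH value $\lceil3(d-2)/4\rceil$; the improvements of Yekhanin and Dumer~\cite{YD} and Yekhanin~\cite{Y} beat BCH codes only when the alphabet is large compared with $d$. Our coefficient is smaller for $d=8$, $d=9$ and all $d\ge11$. It carries over to qubit codes for every $\lambda\ge1$ (Corollary~\ref{cor:weak}), so it also improves the leading term $3d/4$ of quantum BCH codes.

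Formula~\eqref{eq:opt} does not extend to all $\lambda\ge1$. We determine the optimal coefficient for $d=4$, and it equals $1.088\ldots$ when $\lambda<3/2$ (Proposition~\ref{prop:four}). We do not determine the optimum for $1\le\lambda<2$ and large $d$, where our bounds on the coefficient are roughly $d/2$ and $\min\{2/3,1/\lambda\}\,d$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:bound} contains the lower bound. Section~\ref{sec:optimal} deals with optimal redundancy and CSS codes. The codes of dimension $k_\delta$ are constructed in Section~\ref{sec:cyclic}. Section~\ref{sec:weak} treats weak bias and ends with a table of parameters.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a prime power and $\lambda\ge1$. A vector $c\in\F_{q^m}^n$ has \emph{BR-weight} $(b,r)$ if $b$ of its entries lie in $\F_q^*$ and $r$ lie outside $\F_q$. Its \emph{$\lambda$-subfield weight} is $\wtl(c)=b+\lambda r$. For an $\F_q$-linear code $C$, we write $\dl(C)$ and $\dH(C)$ for the least $\lambda$-subfield weight and the least Hamming weight of a nonzero word. The minimum of the empty set is $\infty$. The $q$-ary entropy function is denoted by $H_q$.

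Fix $\varpi\in\F_{q^2}\setminus\F_q$. For $\ba,\bb\in\F_q^n$, the error $X(\ba)Z(\bb)$ is identified with $(\ba|\bb):=\varpi\ba+\bb\in\F_{q^2}^n$. We write $\perp_s$ for duality with respect to the symplectic form $\ba\cdot\bb'-\ba'\cdot\bb$. An $\F_q$-linear code $C\subseteq\F_{q^2}^n$ with $C^{\perp_s}\subseteq C$ and codimension $\rho<n$ over $\F_q$ defines an $[[n,n-\rho]]_q$ stabilizer code $Q$~\cite{KKKS}. As in~\cite{GHRS},
\[
\dl(Q)=\min\{\wtl(c):c\in C\setminus C^{\perp_s}\}\ge\dl(C).
\]
By a stabilizer code we always mean a code of this form, which is no restriction when $q$ is prime. It is a \emph{CSS code} if $C=\{(\ba|\bb):\ba\in C_1,\ \bb\in C_2^\perp\}$ for linear codes $C_2\subseteq C_1\subseteq\F_q^n$.

We use two standard facts. The first follows from the Vandermonde determinant.

\begin{lemma}[BCH bound]\label{lem:bch}
Let $y_1,\dots,y_w$, $w\ge1$, be distinct nonzero elements of a field, and let $u_1,\dots,u_w$ be nonzero. If $\sum_lu_ly_l^j=0$ for $\ell$ consecutive integers $j$, then $w\ge\ell+1$.
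\end{lemma}

\begin{lemma}[Gilbert--Varshamov bound]\label{lem:gv}
Let $\rho<n$. If at most $q^\rho$ vectors of $\F_{q^2}^n$ have $\lambda$-subfield weight less than $d$, then there is an $[[n,n-\rho]]_q$ code with $\dl\ge d$.
\end{lemma}
\begin{proof}
Choose $C$ uniformly among the codes of codimension $\rho$ with $C^{\perp_s}\subseteq C$. The symplectic group is transitive on nonzero vectors, so each of them lies in $C$ with probability $(q^{2n-\rho}-1)/(q^{2n}-1)\le q^{-\rho}$. Fewer than $q^\rho$ nonzero vectors have to be avoided.
\end{proof}

Let $R_q(n,d)$ be the least codimension of a linear code in $\F_q^n$ with $\dH\ge d$. By shortening, it is nondecreasing in $n$. For fixed $q$ and $d\ge2$, the Hamming bound and extended BCH codes give (see~\cite{YD})
\begin{equation}\label{eq:classical}
\left\lfloor\frac{d-1}{2}\right\rfloor\log_qn-O(1)\le R_q(n,d)\le\left\lceil\frac{(q-1)(d-2)}{q}\right\rceil\log_qn+O(1).
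\end{equation}
The two coefficients coincide for $q=2$.

\section{A sharper lower bound for the subfield distance}\label{sec:bound}

In this section we add to the three distances in~\eqref{eq:old} a fourth one, which takes both types of entries into account.

\begin{definition}
An \emph{expansion of length $L$} is an injective $\F_q$-linear map $\varphi:\F_{q^m}\to\F_q^L$ with $\wtH(\varphi(1))=1$. We apply it to vectors coordinatewise.
\end{definition}

The simplest example is $\varpi a+b\mapsto(b,a)$. For qubits, the Hamming weight of its image is the joint Lee weight of~\cite{Lee}. A longer map is used in \cite[Proposition~3.16]{GHRS} to compute $\dl$ exactly. The advantage of short maps is that $\varphi(C)$ can be arranged to satisfy the BCH bound.

\begin{theorem}\label{thm:bound}
Let $C\subseteq\F_{q^m}^n$ be a nonzero $\F_q$-linear code, let $\varphi$ be an expansion of length $L$, and set $d_\varphi=\dH(\varphi(C))$. Then
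\[
\dl(C)\ge\min\Big\{\dH(C_q),\ \min_{r\ge\dH(\cD)}\max\big\{\lambda r,\ \dH(C)+(\lambda-1)r,\ d_\varphi+(\lambda-L)r\big\}\Big\},
\]
where $r$ runs over integers. Moreover, $\dl(C)\ge\min\{1,\lambda/L\}\,d_\varphi$.
\end{theorem}
\begin{proof}
Let $0\ne c\in C$ have BR-weight $(b,r)$. Then
\[
b\ge0,\qquad b+r\ge\dH(C),\qquad b+Lr\ge\wtH(\varphi(c))\ge d_\varphi .
\]
If $r=0$, then $c\in C_q$. Otherwise $r=\wtH(c-c^q)\ge\dH(\cD)$, and the three inequalities show that $b+\lambda r$ is at least each term of the maximum. The last claim follows from $b+\lambda r\ge\min\{1,\lambda/L\}(b+Lr)$.
\end{proof}

Keeping only the middle term of the maximum gives~\eqref{eq:old}. The next example shows that the gain can be large for codes that are linear over $\F_{q^2}$.

\begin{example}\label{ex:mds}
Let $q$ be odd, $n=(q+1)/2$ and $1\le t<n/2$. Take a primitive element $\beta$ of $\F_{q^2}$ and $\varpi=\beta^n$, so that $\varpi^{q-1}=-1$. Put $j_i=1+(q-1)i$ and
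\[
C=\Big\{c\in\F_{q^2}^n:\ \sum_{l=0}^{n-1}c_l\beta^{lj_i}=0\ \text{ for the $t$ even integers } i\in[1-t,t]\Big\}.
\]
For $c=(\ba|\bb)\in C$, write $\varphi(c)=(\bb,\ba)=(u_0,\dots,u_{2n-1})$. For even $i$ we have $\varpi^{j_i}=\varpi$, hence $\sum_lu_l\beta^{lj_i}=0$. Since $qj_i\equiv j_{1-i}\pmod{q^2-1}$, raising to the $q$-th power gives the same equation for the odd $i\in[1-t,t]$. The $2n$ elements $\beta^{(q-1)l}$ are distinct, so Lemma~\ref{lem:bch} gives $d_\varphi\ge2t+1$. Thus $\varphi(C)$ is a $[2n,2n-2t,2t+1]_q$ MDS code.

Shortening it gives $\dH(C_q)=2t+1$. Its projection to the last $n$ coordinates is onto, so $\dH(\cD)=1$. The Singleton bound and $2\dH(C)\ge d_\varphi$ give $\dH(C)=t+1$. Therefore~\eqref{eq:old} yields $\min\{\lambda+t,2t+1\}$, while Theorem~\ref{thm:bound} yields
\[
\dl(C)\ge\min\{\lambda t+1,\ 2t+1\}.
\]
This is an equality, because $\dH(C_q)=2t+1$ and a word of weight $t+1$ can be scaled to have an entry equal to $1$.
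\end{example}

\section{Optimal redundancy and comparison with CSS codes}\label{sec:optimal}

For an integer $d$, let $R_q^\lambda(n,d)$ be the least value of $n-k$ for an $[[n,k]]_q$ stabilizer code with $k\ge1$ and $\dl\ge d$. Impure codes are allowed. We first show that the condition $C^{\perp_s}\subseteq C$ costs almost nothing when the redundancy is small, and then we prove lower bounds.

\subsection{From classical to quantum codes}

We use the puncture code of Rains~\cite{Rains}. To control the length we use a theorem of Delsarte~\cite{Del}: a $q$-ary code of length $M$ in which only $\sigma$ nonzero distances occur has at most $\sum_{i\le\sigma}\binom Mi(q-1)^i$ words.

\begin{lemma}\label{lem:weight}
Let $\Pi\subseteq\F_q^{2n}$ be a linear code of codimension at most $D$, where $D\ge1$ and $n\ge(13D)^2$. Then $\Pi$ has a word of weight $n-1$ or $n$.
\end{lemma}
\begin{proof}
Set $M=13D$ and choose $M$ disjoint blocks of $M$ coordinates. The words of $\Pi$ supported on a given block form a code with at least $q^{12M/13}$ elements. If any two of its weights, $0$ included, differed by at least $3$, it would have at most $M/3$ nonzero weights, and hence at most $q^{MH_q(1/3)}$ elements. This is impossible, because $H_q(1/3)<0.92<12/13$ for all $q$. So the $l$-th block supports words $z_l,z_l'\in\Pi$ with $\wtH(z_l')-\wtH(z_l)\in\{1,2\}$.

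Start with $z=\sum_lz_l$, whose weight is at most $M^2\le n$. At least $n$ coordinates lie outside the blocks. As long as $\wtH(z)<n-D$, at least $D+1$ of them are outside the support of $z$, and we add to $z$ a nonzero word of $\Pi$ supported on $D+1$ such coordinates. The process stops with $n-D\le\wtH(z)\le n$. Now replace the words $z_l$ by $z_l'$ one at a time. Each step raises the weight by $1$ or $2$, and there are $M\ge D$ steps, so the weight takes one of the values $n-1$, $n$.
\end{proof}

\begin{proposition}\label{prop:quantize}
Let $C\subseteq\F_{q^2}^{2n}$ be an $\F_q$-linear code of codimension at most $\rho$, where $\rho\ge2$ and $n\ge43\rho^4$. Then there is an $[[n,k]]_q$ stabilizer code $Q$ with $n-k\le\rho+1$ and $\dl(Q)\ge\dl(C)$ for all $\lambda\ge1$.
\end{proposition}
\begin{proof}
Write $C=\{(\ba|\bb):\sum_i(a_iu_i+b_iv_i)=0\}$ with column vectors $u_i,v_i\in\F_q^\rho$, and set
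\[
\Pi=\Big\{z\in\F_q^{2n}:\ \sum_iz_i\,(u_iv_i^T-v_iu_i^T)=0\Big\}.
\]
These matrices are alternating, so $\Pi$ has codimension at most $\binom\rho2$. By Lemma~\ref{lem:weight}, some $z\in\Pi$ has a support $S$ of size $n-1$ or $n$. Consider
\[
C_z=\Big\{(\ba|\bb)\in\F_{q^2}^S:\ \sum_{i\in S}(a_iz_iu_i+b_iv_i)=0\Big\}.
\]
Its symplectic dual is spanned by $\rho$ vectors, one for each equation. Up to sign, their pairwise products are the entries of $\sum_iz_i(u_iv_i^T-v_iu_i^T)$. Hence $C_z^{\perp_s}\subseteq C_z$. Multiplying each $a_i$ by $z_i$ and padding with zeros embeds $C_z$ into $C$ and preserves BR-weights, so $\dl(C_z)\ge\dl(C)$.

If $\#S=n$ we are done. Otherwise we use $C_z\times\F_q$, whose dual is $C_z^{\perp_s}\times\F_q$. The codimension grows by one, and every word outside the dual has a nonzero component in $C_z$.
\end{proof}

\subsection{The optimal redundancy}

Item (a) below appears in \cite[Remark~4.7]{GHRS} for Hermitian and CSS codes. Item (b) needs no purity assumption.

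\begin{lemma}\label{lem:lower}
Let $Q$ be an $[[n,k]]_q$ stabilizer code with $k\ge1$ and $\dl(Q)\ge d$.
\begin{enumerate}[label=(\alph*)]
\item $n-k\ge R_q(n,d)$.
\item If $Q$ is a CSS code, then $n-k\ge R_q(k,d)+R_q(k,\lceil d/\lambda\rceil)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V=C\cap\F_q^n$ and $V_0=C^{\perp_s}\cap\F_q^n$. The subspace $\F_q^n$ is its own symplectic dual, so $V^{\perp_s}=C^{\perp_s}+\F_q^n$, which has dimension $2n-k-\dim V_0$. Thus $\dim V-\dim V_0=k$, and a complement of $V_0$ in $V$ is an $[n,k,\ge d]_q$ code.

(b) The words of $C_1\setminus C_2$ have weight at least $d/\lambda$. The words of $C_1$ that vanish on an information set of $C_2$ form a complement of $C_2$. Deleting those coordinates gives a code of length $n-\dim C_2\ge k$, dimension $k$ and distance at least $\lceil d/\lambda\rceil$. Hence $n-\dim C_1\ge R_q(k,\lceil d/\lambda\rceil)$. The same argument for $C_1^\perp\subseteq C_2^\perp$ gives $\dim C_2\ge R_q(k,d)$. Now add both inequalities.
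\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:transfer}
Let $\lambda\ge2$ and $d\ge3$, and assume that $n\ge43R_q(4n,d)^4$. Then
\[
R_q(n,d)\le R_q^\lambda(n,d)\le R_q(4n,d)+1.
\]
For each $1\le\lambda<2$, the upper bound fails for some $q$, $n$ and $d$ satisfying the same assumption.
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:lower}(a). For the upper bound, take a code in $\F_q^{4n}$ of distance at least $d$ and codimension $R_q(4n,d)$. Let $C\subseteq\F_{q^2}^{2n}$ be its preimage under the expansion $\varpi a+b\mapsto(b,a)$. Theorem~\ref{thm:bound} gives $\dl(C)\ge d$, and Proposition~\ref{prop:quantize} applies.

Now let $\lambda<2$. Choose $d\ge3$ with $d>2\lambda/(2-\lambda)$, then $n\ge43d^4$, and then $q\ge4n$. Reed--Solomon codes give $R_q(4n,d)=d-1$. A stabilizer code with $\dl\ge d$ has Hamming distance at least $d/\lambda$, so the quantum Singleton bound~\cite{Rains} gives $n-k\ge2(d/\lambda-1)>d$.
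\end{proof}

For fixed $q$ and $d$, the assumption on $n$ holds for all large $n$, by~\eqref{eq:classical}. Define the \emph{redundancy coefficients}
\[
\kappa_q(d)=\limsup_{n\to\infty}\frac{R_q(n,d)}{\log_qn},\qquad
\kappa_q^\lambda(d)=\limsup_{n\to\infty}\frac{R_q^\lambda(n,d)}{\log_qn},
\]
and let $\kappa_q^{\lambda,\mathrm{CSS}}(d)$ be the analogous quantity when only CSS codes are allowed.

\begin{corollary}\label{cor:optimal}
Fix $d\ge3$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda\ge2$, then $\kappa_q^\lambda(d)=\kappa_q(d)$ for every $q$, and $R_2^\lambda(n,d)=\lfloor(d-1)/2\rfloor\log_2n+O(1)$.
\item For every $\lambda\ge1$, $\kappa_q^{\lambda,\mathrm{CSS}}(d)\ge\kappa_q(d)+\lceil d/(2\lambda)\rceil-1$, and every CSS code with $\dl\ge d$ satisfies
\[
n-k\ge\big(\lceil d/2\rceil+\lceil d/(2\lambda)\rceil-2\big)\log_qn-O(1).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
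Item (a) follows from Theorem~\ref{thm:transfer} and~\eqref{eq:classical}. In (b) we may assume $k\ge n/2$. Then Lemma~\ref{lem:lower}(b) gives $n-k\ge R_q(\lceil n/2\rceil,d)+R_q(\lceil n/2\rceil,\lceil d/\lambda\rceil)$. Apply the lower bound in~\eqref{eq:classical} to the second term for the first claim, and to both terms for the second claim.
\end{proof}

In particular, over every alphabet, CSS codes have a strictly larger coefficient than general stabilizer codes whenever $\lambda\ge2$ and $d>2\lambda$.

\section{Stabilizer codes with the dimension of a BCH code}\label{sec:cyclic}

Theorem~\ref{thm:transfer} loses a constant factor in the length and requires a small distance. In this section we keep the exact parameters of~\cite{GHRS}. Let
\[
n=q^{2s}-1,\qquad K=\F_{q^{2s}},\qquad 2\le\delta\le\frac n{q+1},\qquad\varepsilon=\frac\delta n .
\]
Coordinates are indexed by $K^*$. For $\ba\in\F_q^n$ and $j\in\Z_n$ we put $\widehat\ba(j)=\sum_{x\in K^*}a_xx^j$. Set
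\[
E=\{j:1\le j<\delta,\ q\nmid j\},\qquad T=\bigcup_{i\ge0}q^iE\subseteq\Z_n .
\]
The BCH code $B=\{\ba\in\F_q^n:\widehat\ba(j)=0\text{ for }j\in E\}$ has dimension $k_\delta=n-\#T\ge1$.

\subsection{A cyclic construction}

A \emph{collision} is a triple $(i,j,j')$ with $1\le i\le s$, $j,j'\in E$ and $q^ij\equiv\pm j'\pmod n$.

\begin{lemma}\label{lem:collisions}
If $\delta\le q^s-1$, there are no collisions. If $\delta\ge q^s$, each $i$ occurs in at most $8\varepsilon\delta$ collisions, and in none unless $2\varepsilon q^i\ge1$.
\end{lemma}
\begin{proof}
Write $q^ij\mp j'=vn$. Since $q\nmid j'$ and $j'<n$, we have $v\ge1$. Also $vn\le(q^i+1)(\delta-1)$, which is less than $n$ if $\delta\le q^s-1$. In general it gives $v\le2\varepsilon q^i$. The sign and $v$ determine $j'$ modulo $q^i$. For $\delta\ge q^s$ this leaves at most $2\delta/q^i$ values of $j'$, and each of them determines $j$.
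\end{proof}

The idea of the construction is to give a phase-shift error at $x$ its usual locator $x$, and to give a qudit-flip several locators outside $K$ whose power sums lie in $K$. Locators of higher degree have been used for classical codes in a weighted Hamming metric~\cite{BS}. The resulting codes have the codeword stabilized form of~\cite{CSSZ}. Circulant matrices were used in that framework in~\cite{KDP}, and random ones in~\cite{AK}.

\begin{proposition}\label{prop:construction}
Let $L\ge2$, let $1,\xi_1,\dots,\xi_{L-1}\in\overline{\F}_q^{\,*}$ lie in distinct cosets of $K^*$, and let $\nu_1,\dots,\nu_{L-1}\in\F_q^*$. Assume that $\mu_j:=\sum_l\nu_l\xi_l^j$ belongs to $K$ for all $j\in E$, and that $\mu_j^{q^i}=\mu_{j'}$ for every collision $(i,j,j')$. Then the cyclic $\F_q$-linear code
\[
C=\{(\ba|\bb):\ \widehat\bb(j)+\mu_j\widehat\ba(j)=0\text{ for all }j\in E\}
\]
defines an $[[n,k_\delta]]_q$ stabilizer code, and $\dl(C)\ge\min\{1,\lambda/L\}\,\delta$.
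\end{proposition}
\begin{proof}
Define $M:\Z_n\to K$ by $M(\pm q^ij)=\mu_j^{q^i}$ for $j\in E$ and $i\ge0$, and by $M=0$ elsewhere. We check that this is consistent. The exponent $i$ only matters modulo $2s$. So, after possibly exchanging the two sides, any coincidence reduces to $q^ij\equiv\pm j'$ with $0\le i\le s$. If $i=0$, then $j=j'$, because $j+j'<n$. Otherwise we have a collision, and the hypothesis applies.

By construction $M(qj)=M(j)^q$ and $M(-j)=M(j)$. Hence the matrix
\[
J_{xy}=-\sum_{j\in\Z_n}M(j)(y/x)^j,\qquad x,y\in K^*,
\]
has entries in $\F_q$ and is symmetric. Since $n=-1$ in $K$, we have $\widehat{J\ba}(j)=M(j)\widehat\ba(j)$. Therefore $C=\{(\ba|\bb):\bb+J\ba\in B\}$, which has dimension $n+k_\delta$. It contains $\Lambda=\{(\ba|-J\ba):\ba\in\F_q^n\}$, and $\Lambda^{\perp_s}=\Lambda$ because $J$ is symmetric. Thus $C^{\perp_s}\subseteq\Lambda\subseteq C$.

Finally, consider the expansion $\varphi(\varpi a+b)=(b,\nu_1a,\dots,\nu_{L-1}a)$. Given $0\ne c=(\ba|\bb)\in C$, attach the entries of $\varphi(c_x)$ to the points $x,\xi_1x,\dots,\xi_{L-1}x$. These $nL$ points are distinct, and the corresponding $j$-th power sum is $\widehat\bb(j)+\mu_j\widehat\ba(j)=0$ for $j\in E$. The entries lie in $\F_q$, so taking $q$-th powers shows that the power sums vanish for all $1\le j<\delta$. Lemma~\ref{lem:bch} gives $d_\varphi\ge\delta$, and Theorem~\ref{thm:bound} finishes the proof.
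\end{proof}

\subsection{The whole range of designed distances}

When $\delta$ is much larger than $q^s$ there are too many collisions. In that range, however, the BCH code lies below the Gilbert--Varshamov bound, uniformly in $q$.

\begin{lemma}\label{lem:belowGV}
There is an absolute constant $A\ge1$ such that $\#T\ge nH_q(\varepsilon)+\delta/A$ whenever $Aq^s<\delta\le n/(q+1)$.
\end{lemma}
\begin{proof}
If not, there is a sequence of triples $(q,s,\delta)$ with $\delta\le n/(q+1)$ such that
\begin{equation}\label{eq:contra}
\delta/q^s\to\infty\qquad\text{and}\qquad\limsup\ \big(\#T-nH_q(\varepsilon)\big)/\delta\le0 .
\end{equation}
Here $s\ge2$, since $\delta<q$ when $s=1$. Passing to a subsequence, we may assume that $\varepsilon$ has a limit $\varepsilon_0$ and that $q$ is constant or tends to infinity.

Suppose first that $\varepsilon_0>0$. Then $q$ is constant and $s\to\infty$. Fix $w$ with $q^{-w}<\varepsilon_0$. If the $2s$ base-$q$ digits of an integer $0<x<n$ include $w$ consecutive zeros, some cyclic shift of $x$ is less than $q^{2s-w}$, which is eventually at most $\delta$. Such an $x$ lies in $T$. Hence
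\[
n-\#T\le1+q^{2s}(1-q^{-w})^{\lfloor2s/w\rfloor}=o(n).
\]
As $\varepsilon_0\le1/3$, we have $H_q(\varepsilon_0)<1$, and this contradicts~\eqref{eq:contra}.

Suppose now that $\varepsilon_0=0$. Put $h=\log_q(e(q-1)/\varepsilon)$, so that $nH_q(\varepsilon)\le h\delta$ and $1\le h=O(\log(1/\varepsilon))$. Let $u=\min\{2s,\lceil4h\rceil\}$. Each of the sets $q^iE$, $0\le i<u$, has at least $(1-1/q)(\delta-1)$ elements. By Lemma~\ref{lem:collisions}, two of them share at most $8\varepsilon\delta$ elements. Since $u^2\varepsilon\to0$ and $u/\delta\to0$, inclusion--exclusion gives
\[
\big(\#T-nH_q(\varepsilon)\big)/\delta\ge u(1-1/q)-h-o(1).
\]
It suffices to show that $u(1-1/q)-h\ge1/2$ eventually. This is clear if $u\ge4h$. Otherwise $u=2s$, and we use $h\le s+\log_q(e(q-1)q^s/\delta)$. If $q$ is constant, then eventually $h\le s-1$, while $u(1-1/q)\ge s$. If $q\to\infty$, then eventually $h\le s+1$, and $u(1-1/q)-h\ge s(1-2/q)-1\ge1-4/q\ge1/2$.
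\end{proof}

The following is the main result of this section.

\begin{theorem}\label{thm:cyclic}
There is an absolute constant $\lambda_*$ such that the following holds for every prime power $q$, every $s\ge1$ and every $2\le\delta\le n/(q+1)$, where $n=q^{2s}-1$.
\begin{enumerate}[label=(\alph*)]
\item If $\delta\le q^s-1$, there is a cyclic $[[n,k_\delta]]_q$ stabilizer code with $\dl\ge\min\{1,\lambda/3\}\,\delta$ for all $\lambda\ge1$.
\item In all cases there is an $[[n,k_\delta]]_q$ stabilizer code with $\dl\ge\min\{1,\lambda/\lambda_*\}\,\delta$ for all $\lambda\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $P=q^{2s}$ for the size of $K$.

(a) Let $\xi$ be a primitive element of $\F_{P^2}$. Its class generates the group $\F_{P^2}^*/K^*$, of order $P+1\ge5$, and the class of $\xi^P$ is its inverse. So $1,\xi,\xi^P$ lie in distinct cosets of $K^*$, and $\mu_j=\xi^j+\xi^{Pj}\in K$. There are no collisions, and Proposition~\ref{prop:construction} applies with $L=3$.

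(b) Let $A$ be as in Lemma~\ref{lem:belowGV}. Assume first that $q^s\le\delta\le Aq^s$. Then $\varepsilon\delta\le2A^2$, and $2\varepsilon q^i\ge1$ forces $q^{s-i}\le4A$. By Lemma~\ref{lem:collisions}, the number of collisions is at most an absolute constant $N$. Fix a prime $\ell$ with $4^{\ell-1-N}>2\ell$.

The cyclic group $\F_{P^\ell}^*/K^*$ has more than $P^{\ell-1}$ elements. The map $\xi\mapsto\xi^P$ fixes $\gcd(P-1,\ell)\le\ell$ of them, and its other orbits have size $\ell$. So there are more than $P^N$ orbits of size $\ell$. For each one choose a representative $\xi\in\F_{P^\ell}^*$ and form the vector
\[
\big(\Tr(\xi^j)^{q^i}-\Tr(\xi^{j'})\big)_{(i,j,j')},
\]
indexed by the collisions, where $\Tr$ is the trace from $\F_{P^\ell}$ to $K$. There are at most $P^N$ such vectors, so two representatives $\xi$ and $\eta$ give the same one. Take the $\ell$ conjugates of $\xi$ over $K$ with coefficient $1$, and those of $\eta$ with coefficient $-1$. Then $\mu_j=\Tr(\xi^j)-\Tr(\eta^j)$, and Proposition~\ref{prop:construction} applies with $L=2\ell+1$.

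Assume now that $\delta>Aq^s$. Set $\lambda_1=5+\log_2A$ and $x=\varepsilon/((q-1)(1-\varepsilon))$. From $\varepsilon\le1/(q+1)$ we get $x\le1/2$, $x\le2\varepsilon$ and $q^2x\le2$, so $nq^2x^{\lambda_1}\le2^{4-\lambda_1}\delta=\delta/(2A)$. The number of vectors of $\lambda_1$-subfield weight less than $\delta$ is at most
\[
x^{-\delta}\big(1+(q-1)x+q^2x^{\lambda_1}\big)^n\le q^{nH_q(\varepsilon)}\exp\big(nq^2x^{\lambda_1}\big)\le q^{nH_q(\varepsilon)+\delta/A}\le q^{\#T}.
\]
Lemma~\ref{lem:gv} gives an $[[n,k_\delta]]_q$ code with $d_{\lambda_1}\ge\delta$. Since $\wtl\ge\min\{1,\lambda/\lambda_1\}\,\mathrm{wt}_{\lambda_1}$, the theorem holds with $\lambda_*=\max\{2\ell+1,\lambda_1\}$.
\end{proof}

We have not computed a numerical value of $\lambda_*$.

\begin{example}\label{ex:compare}
Two of the codes in \cite[Table~4]{GHRS} have parameters $[[1023,873]]_2$, with $\delta=31$, and $[[728,626]]_3$, with $\delta=26$. The lower bounds on $\dl$ compare as follows.
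\begin{center}
\begin{tabular}{@{}llccc@{}}
\toprule
code & source & $\lambda=2$ & $\lambda=3$ & $\delta$ is reached at\\
\midrule
$[[1023,873]]_2$ & \cite{GHRS} & $17$ & $18$ & $\lambda=16$\\
 & Theorem~\ref{thm:cyclic}(a) & $21$ & $31$ & $\lambda=3$\\
$[[728,626]]_3$ & \cite{GHRS} & $11$ & $12$ & $\lambda=17$\\
 & Theorem~\ref{thm:cyclic}(a) & $18$ & $26$ & $\lambda=3$\\
\bottomrule
\end{tabular}
\end{center}
For $\lambda$ close to $1$, the bound~\eqref{eq:oldcyclic} is the larger one in both cases. That regime calls for a different construction.
\end{example}

\section{Quaternary codes and weak bias}\label{sec:weak}

In this section we consider qubits and $1\le\lambda<2$. We begin with a classical construction, apply it to quantum codes, and then settle the case of distance four.

\subsection{Quaternary codes with fewer checks than BCH codes}

Concatenation with the binary $[3,2,2]$ code is a standard tool for quaternary codes~\cite{CRSS}. We use it so that every third power sum of the binary image vanishes at no cost. A related use of a small cyclic code to fill gaps in a defining set appears in~\cite{ZB}.

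Let $K=\F_{4^m}$, let $\omega\in\F_4$ have order $3$, and let $U$ be a set of representatives of $K^*/\F_4^*$. It has $N=(4^m-1)/3$ elements. For $c\in\F_4^U$ and $j\in\Z$, set
\[
S_j(c)=\sum_{x\in U,\ c_x\ne0}(c_xx)^j .
\]
For an interval of integers $I$ containing $0$, define
\[
I^*=\{j\in I:\gcd(j,6)=1\},\qquad C_I=\{c\in\F_4^U:S_j(c)=0\text{ for all }j\in I^*\}.
\]

\begin{lemma}\label{lem:CI}
The code $C_I$ is $\F_4$-linear, has codimension at most $m\,\#I^*$ over $\F_4$, and satisfies $\dH(C_I)\ge(\#I+1)/2$.
\end{lemma}
\begin{proof}
If $j\equiv1\pmod3$, then $S_j(c)=\sum_xc_xx^j$, which is an $\F_4$-linear map to $K$. We always have $S_{2j}=S_j^2$. So, if $j\equiv2\pmod3$, the equation $S_j=0$ is equivalent to the linear equation $S_{2j}=0$. This proves the first two claims.

Let $c\in C_I$ have weight $w>0$. Every $j\in I$ not divisible by $3$ is a power of $2$ times an element of $I^*$, so $S_j(c)=0$ for all such $j$. The set
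\[
W=\{\omega c_xx,\ \omega^2c_xx\ :\ c_x\neq0\}\subseteq K^*
\]
has exactly $2w$ elements, and
\[
\sum_{y\in W}y^j=(\omega^j+\omega^{2j})\,S_j(c).
\]
The first factor vanishes when $3\mid j$, and the second one vanishes for the remaining $j\in I$. Lemma~\ref{lem:bch} gives $2w\ge\#I+1$.
\end{proof}

\begin{theorem}\label{thm:quaternary}
For all $m\ge1$ and $d\ge3$ there is a linear code over $\F_4$ of length $(4^m-1)/3$, distance at least $d$ and redundancy at most $m\lceil2(d-2)/3\rceil$. Consequently,
\[
R_4(n,d)\le\left\lceil\frac{2(d-2)}3\right\rceil\log_4n+O(1).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:CI} to $I=[-4,2d-6]$, which has $2d-1$ elements. The only negative element of $I^*$ is $-1$. There are $d-3$ positive odd integers in $I$, and $\lfloor(d-2)/3\rfloor$ of them are multiples of $3$. Hence $\#I^*=d-2-\lfloor(d-2)/3\rfloor=\lceil2(d-2)/3\rceil$. The other lengths are obtained by shortening.
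\end{proof}

For $d=5$ the coefficient $2$ was known~\cite{DZ}; see also \cite[Section~II]{YD}. By Corollary~\ref{cor:optimal}(a), the theorem gives $\kappa_4^\lambda(d)\le\lceil2(d-2)/3\rceil$ for $\lambda\ge2$. So, for $q=4$, long stabilizer codes can even exceed the BCH dimension $k_\delta$. For qubits we obtain the following.

\begin{corollary}\label{cor:weak}
For fixed $1\le\lambda\le2$ and $d\ge3$,
\[
R_2^\lambda(n,d)\le\min\left\{\left\lceil\frac{2(d-2)}3\right\rceil,\ \left\lceil\frac d\lambda\right\rceil-1\right\}\log_2n+O(1).
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:quaternary} gives a code in $\F_4^{2n}$ with $\dl\ge\dH\ge d$ and codimension at most $\lceil2(d-2)/3\rceil\log_2n+O(1)$ over $\F_2$. Proposition~\ref{prop:quantize} then gives the first term. For the second, use $\dl\ge(\lambda/2)d_2$ and Corollary~\ref{cor:optimal}(a) with distance $\lceil2d/\lambda\rceil$.
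\end{proof}

For $d=3$ and $d=5$ this matches Lemma~\ref{lem:lower}(a) and~\eqref{eq:classical}, so~\eqref{eq:opt} holds for these distances and all $\lambda\ge1$. For $d>16$ the coefficient is less than $3d/4-2$, and hence less than the CSS bound of Corollary~\ref{cor:optimal}(b) for every $1\le\lambda\le2$.

With at most one more equation over $K$, the codes become Hermitian dual-containing, and no puncturing is needed.

\begin{proposition}\label{prop:hermitian}
Let $3\le d\le2^{m-1}$ and $I=[0,2d-2]$. Then $C_I$ contains its Hermitian dual and gives an $[[N,k]]_2$ code of Hamming distance at least $d$ with $N-k\le2m(\lceil2d/3\rceil-1)$.
\end{proposition}
\begin{proof}
Here $\#I^*=d-1-\lfloor d/3\rfloor=\lceil2d/3\rceil-1$, so the parameters follow from Lemma~\ref{lem:CI}. Let $F$ be the set of integers $2^ij\equiv1\pmod3$ with $j\in I^*$ and $i\ge0$. The Euclidean dual $C_I^\perp$ is spanned by vectors $(\Tr_{K/\F_4}(\theta x^j))_{x\in U}$ with $\theta\in K$ and $j\in F$. Since $4F\subseteq F$, the Hermitian product of two of them is a $K$-linear combination of sums $\sum_{x\in U}x^{j+2j'}$ with $j,j'\in F$.

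As $3\mid j+2j'$ and the characteristic is $2$, such a sum equals $\sum_{x\in K^*}x^{j+2j'}$. It therefore vanishes unless $j+2j'\equiv0\pmod{4^m-1}$. That congruence would give $2^ij_1\equiv-j_2$ for some $j_1,j_2\in I^*$ and $0\le i\le m$. This is impossible, because $0<2^ij_1+j_2\le(2^m+1)(2^m-3)<4^m-1$. Thus $C_I^\perp$ is Hermitian self-orthogonal, and so is its conjugate, the Hermitian dual of $C_I$.
\end{proof}

For example, $m=6$ and $d=19$ give a $[[1365,\ge1221]]_2$ code of Hamming distance at least $19$. It is longer and less redundant than the $[[1023,873]]_2$ code of~\cite{GHRS}, whose guaranteed Hamming distance is $16$.

\subsection{Distance four}

A \emph{tricolored sum-free set} is a family of triples $(x_i,y_i,z_i)$ in an abelian group such that $x_i+y_j+z_l=0$ if and only if $i=j=l$. The largest such family in $\F_2^\rho$ has size $2^{(H_2(1/3)+o(1))\rho}$ as $\rho\to\infty$; see~\cite{BCC} for the upper bound and~\cite{KSS} for the lower bound. The cap set bound is applied in a similar way to classical linear codes in \cite[Proposition~1.3]{Y}.

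\begin{proposition}\label{prop:four}
As $n\to\infty$,
\[
R_2^\lambda(n,4)=\begin{cases}\big(1/H_2(1/3)+o(1)\big)\log_2n&\text{if }1\le\lambda<3/2,\\ \log_2n+O(1)&\text{if }\lambda\ge3/2,\end{cases}
\]
where $1/H_2(1/3)=1.088\ldots$.
\end{proposition}
\begin{proof}
Note that a vector over $\F_4$ with coordinate sum zero cannot have weight $1$. If it has weight $2$, its nonzero entries are equal, and if it has weight $3$, they are distinct.

Let $\lambda\ge3/2$. Add the equation $\sum_ic_i=0$ to a shortened quaternary Hamming code of length $2n$. Words of Hamming weight $3$ then have $\lambda$-subfield weight $1+2\lambda\ge4$. Proposition~\ref{prop:quantize} gives the upper bound, and Lemma~\ref{lem:lower}(a) gives the lower bound.

Let $\lambda<3/2$. For the upper bound, take a tricolored sum-free set of size $2n$ in $\F_2^\rho$. Use $x_i,y_i,z_i$ as the syndromes of the errors $X,Y,Z$ at position $i$, and add the equation $\sum_ic_i=0$. The $x_i$ are pairwise distinct, and so are the $y_i$ and the $z_i$. By the first paragraph, the code has Hamming distance at least $4$, and Proposition~\ref{prop:quantize} applies.

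For the lower bound, let $C$ define an $[[n,n-\rho]]_2$ code with $\dl\ge4$. The dual $C^{\perp_s}$ projects injectively to some set of at most $\rho$ positions. Let $S$ be its complement. A nonzero word of $C$ supported on $S$ is not in $C^{\perp_s}$, so its $\lambda$-subfield weight is at least $4$. If $i,j,l\in S$ are not all equal, the error $X_iY_jZ_l$ is a nonzero vector of weight at most $1+2\lambda<4$, so it is not in $C$. Hence the classes of $X_i,Y_i,Z_i$, $i\in S$, form a tricolored sum-free set in $\F_4^n/C\cong\F_2^\rho$. This gives $n-\rho\le2^{(H_2(1/3)+o(1))\rho}$.
\end{proof}

Thus the infimum of the values of $\lambda$ for which~\eqref{eq:opt} holds for every $d$ lies in $[3/2,2]$. We do not know its exact value.

\subsection{Table of parameters}

Table~\ref{tab:coeff} lists the coefficient of $\log_2n$ in the redundancy for qubits. The first row is optimal. The CSS rows are lower bounds valid for all CSS codes. The BCH row is the coefficient in~\eqref{eq:classical} for quaternary codes.

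\begin{table}[ht]
\centering
\caption{Redundancy coefficients for qubit codes with $\dl\ge d$.}\label{tab:coeff}
\begin{tabular}{@{}llccccc@{}}
\toprule
 & $d$ & $5$ & $9$ & $11$ & $15$ & $21$\\
\midrule
$\lambda=2$ & Corollary~\ref{cor:optimal}(a) & $2$ & $4$ & $5$ & $7$ & $10$\\
 & CSS codes, at least & $3$ & $6$ & $7$ & $10$ & $15$\\
\midrule
$\lambda=1$ & Corollary~\ref{cor:weak} & $2$ & $5$ & $6$ & $9$ & $13$\\
 & quaternary BCH codes & $3$ & $6$ & $7$ & $10$ & $15$\\
 & CSS codes, at least & $4$ & $8$ & $10$ & $14$ & $20$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
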